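\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Hh}{\mathcal H}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\muv}{\mu_{\mathrm v}}

\begin{document}
\title{The speed of messages in mobile device-to-device networks:\\ a shape theorem for general mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a Poisson cloud of devices that move in a random environment, such as a street system, and pass on a message whenever two of them stay in contact for long enough. Percolation of the graph of all contacts ignores the order in which the contacts occur. We prove that a local connectivity property of this static graph nevertheless forces the message to spread at linear speed, with a deterministic limit shape. Given the environment, the front at time $t$ fluctuates by at most $t^{1/2+\delta}$. The motion has to be stationary in time, of bounded speed and sub-ballistic, but it need not be Markovian, mixing or symmetric. We verify the connectivity property in three cases: in free space at every intensity, as soon as some fraction of the devices disperses; for the random-waypoint model on Poisson--Voronoi streets, at every intensity and every velocity; and for the stationary version of the commuter model of Cali, Hinsen, Jahnel and Wary, under a static finite-size criterion that holds at large intensities and short connection times.
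\end{abstract}

\section{Introduction and Setting}
In a device-to-device (D2D) network, a message travels by being stored, carried around and handed over. The basic question about such a network is where the message will be at time $t$. An operator asks it about data and about malware, and an epidemiologist asks it about a disease in a moving population.

Cali, Hinsen, Jahnel and Wary \cite{CHJW} proposed an urban model in which devices move along random streets and connect if they stay close together, on the same street, for a time $\rho$. They exhibit regimes in which the graph of all connections does or does not percolate. As they point out, this graph describes a best case, since a message can only use connections that occur in the right order. Their results therefore leave open whether a message has a positive speed, and whether it has a speed at all.

The main theorem of this kind is due to Kesten and Sidoravicius. For simple random walks on $\Z^d$, they prove linear growth \cite{KS05} and then a shape theorem \cite{KS08}. Positive speed is also known for walks among uniformly elliptic conductances \cite{GS}, for unequal jump rates \cite{DS} and for Brownian particles \cite{Gr}. These proofs use the Markov property of the motion. Shape theorems are available when the contact times are independent from edge to edge of a lattice \cite{JLV}, or when the medium decorrelates in time and satisfies uniform bounds \cite{BIN,ZZ}. In the networking literature, \cite{JMR} gives upper bounds on the speed and \cite{CMPS} bounds flooding times in Markovian evolving graphs. None of this applies to \cite{CHJW}. A commuter never forgets its route or its schedule, the contacts of one device are strongly dependent, and the streets have unbounded local geometry.

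In this article we prove a shape theorem that assumes nothing about the memory of the motion. Sections~\ref{s_env} and~\ref{s_mob} introduce the environment and the devices, Section~\ref{s_con} the transmission rule, and Section~\ref{s_stat} the connectivity condition.

\subsection{Street systems and other environments}\label{s_env}
Let $d\ge2$. We write $Q_n(x)=x+[-n/2,n/2)^d$, denote the closed Euclidean ball by $B_n(x)$, and omit $x$ if it is the origin. Events $E_n$ hold \emph{with overwhelming probability} (w.o.p.) if $\P(E_n^{\rm c})=O(n^{-p})$ for every $p$.

The \emph{environment} $S$ is a random element whose law is stationary and ergodic under the shifts of $\Z^d$. The main example is the \emph{Poisson--Voronoi tessellation} (PVT). Here $S\subset\R^2$ is the union of the cell boundaries of a homogeneous Poisson process of nuclei, the edges are called streets, and $\dd x$ and $|\cdot|$ denote length measure on $S$. A deterministic environment, such as free space or a periodic street grid, is also allowed.

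\subsection{Device mobility via Poisson processes of trajectories}\label{s_mob}
Fix $v<\infty$. We identify a \emph{device} with its trajectory, a $v$-Lipschitz map $\g\colon\R\to\R^d$. Let $\nu_S$ be a diffuse measure on trajectories that is invariant under time shifts and depends measurably and shift-covariantly on $S$. Given $S$, the set $X$ of devices is a Poisson process with intensity $\la\nu_S$, where $\la>0$. We make two assumptions.
\begin{itemize}
\item[(A1)] $\nu_S(\g(0)\in Q_1)$ has finite moments of all orders.
\item[(A2)] The motion is \emph{sub-ballistic}: there is $\eta\in(0,1)$ such that, for every $p$,
$$\E\big[\nu_S\big(\g(0)\in Q_1,\ |\g(t)-\g(0)|>t^{1-\eta}\big)\big]=O(t^{-p}).$$
\end{itemize}
By (A2), no single device can carry a message at positive speed.

\subsection{Contacts and journeys}\label{s_con}
Fix $r,\rho>0$. Whether two devices are \emph{in contact} at time $t$ is decided by a symmetric, measurable and shift-covariant rule, based on $S$ and their two positions. Contact must imply that their distance is less than $r$. In free space this is the whole rule. On the PVT we also require, as in \cite{CHJW}, that the devices are on the same street.

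Two devices are \emph{linked during} $[t,t+\rho]$ if they are in contact throughout this interval. For $I\subset\R$, the \emph{static graph} $g_I$ has vertex set $X$, and two devices are adjacent if they are linked during some subinterval of $I$. The graph studied in \cite{CHJW} is of the form $g_{[0,T]}$.

A \emph{state} is a pair $(\g,t)\in X\times\R$, and its position is $\g(t)$. A \emph{journey} is a finite sequence of steps of two kinds:
$$(\g,s)\to(\g,t)\ \text{ with }s\le t,\qquad(\g,t)\to(\g',t+\rho)\ \text{ with $\g,\g'$ linked during }[t,t+\rho].$$
The states passed during a step of the first kind count as states of the journey. We write $(\g,s)\leadsto(\g',t)$ if some journey leads from $(\g,s)$ to $(\g',t)$. This implies the speed limit
\begin{equation}\label{limit}
|\g'(t)-\g(s)|\le v_*(t-s),\qquad v_*=v+r/\rho.
\end{equation}
If $\g$ releases a message at time $0$, the set of devices \emph{informed} at time $t$ is
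$$I_t(\g)=\{\g'\in X\colon(\g,0)\leadsto(\g',t)\}.$$

\subsection{Local connectivity of the static graph}\label{s_stat}
The \emph{range} of a set of devices is the set of all positions that they ever visit. The last assumption makes no reference to the order of the links.
\begin{itemize}
\item[(A3)] There are $K\in\mathbb N$ and a subset $\C\subset X$, the \emph{core}, which is a measurable function of $(S,X)$ covariant under integer space-time shifts, such that w.o.p.\ as $\ell\to\infty$:
\begin{itemize}
\item[(a)] $Q_\ell$ contains a core device at time $0$;
\item[(b)] any two core devices located in $Q_{3\ell}$ at time $0$ are joined in $g_{[0,\ell^K]}$ by a path of core devices located in $Q_{\ell^K}$ at time $0$;
\item[(c)] every component of $g_\R\setminus\C$ that has a device in $Q_1$ at time $0$ has a range of diameter at most $\ell$.
\end{itemize}
\end{itemize}
If $\C=X$, then (c) is void, and (b) asks only that nearby devices are connected within polynomial time and space.

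\section{Results}
\subsection{From static connectivity to a limit shape}
\begin{theorem}\label{t_shape}
Assume (A1)--(A3). There is a deterministic compact convex set $\B\subset\R^d$, with the origin in its interior, such that almost surely every $\g\in X$ satisfies the following.
\begin{enumerate}
\item[(1)] If the message of $\g$ ever reaches a core device, then for every $\beta\in(0,1)$ and all large $t$,
\begin{equation}\label{shape}
\{\g'\in\C\colon\g'(t)\in(1-\beta)t\B\}\subset I_t(\g)\subset\{\g'\in X\colon\g'(t)\in(1+\beta)t\B\}.
\end{equation}
In particular, $t^{-1}\{\g'(t)\colon\g'\in I_t(\g)\}\to\B$ in the Hausdorff metric.
\item[(2)] Otherwise the message stays in a bounded region forever.
\end{enumerate}
If the law of the model is invariant under rotations, then $\B$ is a Euclidean ball.
\end{theorem}

\begin{theorem}\label{t_rate}
Assume (A1)--(A3) and let $\delta>0$. There is a function $m_S\colon\R^d\to[0,\infty)$, determined by $S$, such that the sets $(1\pm\beta)t\B$ in \eqref{shape} can be replaced by $\{m_S\le t\pm t^{1/2+\delta}\}$. If $S$ is deterministic, they can be replaced by $(t\pm t^{1/2+\delta})\B$.
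\end{theorem}

Unlike in \cite{KS05,KS08}, linear growth is not proved first. We begin with a deterministic counting argument, which shows that the message covers distance $t^{1-o(1)}$ in time $t$. It is a discrete version of the isoperimetric argument of Burago, Ivanov and Novikov \cite{BIN}; expansion of snapshots is also the tool in \cite{CMPS}. In particular the message outruns every single device. The key step is to deduce that all devices informed so far can be \emph{resampled}, with their entire futures, at the price of a small shift in time. This replaces the Markov property and leads to a martingale estimate in the spirit of Kesten \cite{Ke}. The mean passage times given $S$ are then almost subadditive, which yields linear growth and the shape together. The details are in Section~\ref{p_shape}.

\subsection{Roaming devices}
First consider free space. Let $(Z_t)_{t\in\R}$ be any $v$-Lipschitz process with stationary increments and $Z_0=0$. The devices start from a homogeneous Poisson process of intensity $\la$ and move by independent copies of $Z$.

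\begin{theorem}\label{t_free}
Let $2v\rho<r$. Suppose that, for some $\eta,a,q\in(0,1)$,
\begin{enumerate}
\item[(1)] $\P(|Z_t|>t^{1-\eta})=O(t^{-p})$ for every $p$, and
\item[(2)] the law of $Z$ is at least $q$ times the law of a process $Z^\circ$ that has stationary increments and satisfies $\sup_y\P(Z^\circ_t\in Q_1(y))=O(t^{-a})$.
\end{enumerate}
Then, for every $\la>0$, (A1)--(A3) hold with $\C=X$. Hence the message of every device satisfies \eqref{shape}, with error $t^{1/2+\delta}$.
\end{theorem}

Both bounds concern the displacement at a single time. They allow sub- and superdiffusive motion and arbitrary memory. A fraction $1-q$ of the population need not disperse at all and may, for instance, be parked or commuting.

Next consider the \emph{random-waypoint model on the PVT}. Fix $L,\theta>0$ and a velocity law $\muv$ on $[v_{\min},v]$, where $v_{\min}>0$. At a waypoint $x$, a device pauses for an exponential time of mean $\theta$. It then picks its next waypoint uniformly in $S\cap B_L(x)$ and travels there along a shortest path, with a velocity drawn from $\muv$. Ties between paths are broken uniformly. The waypoints $W_k$ form a Markov chain that is reversible with respect to $\pi(\dd x)=|S\cap B_L(x)|\,\dd x$. Let $P_x$ be the law of the two-sided trajectory that arrives at $W_0=x$ at time $0$, and let $\sigma_1$ be its arrival time at $W_1$. The stationary regime is given by
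\begin{equation}\label{palm}
\nu_S(F)=\int\pi(\dd x)\,E_x\int_0^{\sigma_1}\one\{\g(u+\cdot)\in F\}\,\dd u .
\end{equation}

\begin{theorem}\label{t_way}
For all $\la,r,\rho,L,\theta>0$ and all $\muv$, the random-waypoint model on the PVT satisfies (A1)--(A3) with $\C=X$. Hence the message of every device satisfies \eqref{shape}, and $\B$ is a disc of positive and finite radius.
\end{theorem}

Thus, in contrast to the regimes found in \cite{CHJW}, devices that roam and pause have neither a critical intensity nor a critical velocity. In both proofs, dispersal makes attempts to join two clusters at distant times almost independent. We then halve the number of clusters repeatedly by sprinkling, an idea of Benjamini and Tassion \cite{BT}. See Sections~\ref{p_free} and~\ref{p_way}.

\subsection{Commuting devices}
Finally we turn to the model of \cite{CHJW} on the PVT. Homes form a Poisson process of intensity $\la\,\dd x$ on $S$. A device with home $x$ draws a target from a translation-covariant kernel $\kappa^S(x,\cdot)$ and a velocity from $\muv$. It then shuttles forever along a shortest path between home and target, its \emph{route}. We assume that $\kappa^S(x,\cdot)$ is supported in and determined by $S\cap B_L(x)$, and that its support contains $S\cap B_{L'}(x)$ for some $L'>0$. Both example kernels of \cite{CHJW} qualify. To obtain stationarity in time, we give each device an independent uniform phase, whereas in \cite{CHJW} all devices start at home.

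Let $g(A)$ be the restriction of $g_\R$ to the devices whose routes lie in $A$. Given $b$, call a connected set of devices \emph{large} if its range has diameter at least $b/4$. Let $\mathcal U_b$ be the event that $g(Q_b)$ has a large component and that all large components of $g(Q_{3b})$ lie in one component of $g(Q_{5b})$.

\begin{theorem}\label{t_com}
There are $\delta_0>0$ and $b_0<\infty$, depending only on $L$, $r$ and the intensity of the nuclei, with the following properties.
\begin{enumerate}
\item[(1)] If $\P(\mathcal U_b)>1-\delta_0$ for some $b\ge b_0$, then (A1)--(A3) hold. The graph $g_\R$ has a unique infinite component, and \eqref{shape} holds precisely for the devices $\g$ in this component. If $\kappa$ is rotation covariant, $\B$ is a disc.
\item[(2)] For all $\kappa$, $\muv$ and $r$ there are $\rho_0>0$ and $\la_0<\infty$ such that the condition in (1) holds whenever $\rho\le\rho_0$ and $\la\ge\la_0$.
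\end{enumerate}
\end{theorem}

In this regime the best case described by the static graph is realized, and at linear speed. The proof, in Section~\ref{p_com}, uses the renormalization scheme of Gou\'er\'e \cite{Go}. We expect the condition in (1) to hold throughout the supercritical phase of $g_\R$, but we do not prove this. Ballistic motion, unbounded speeds and $\rho=0$ are also outside our framework. In particular, the lattice model of \cite{KS08} is not literally a special case.

\section{Proofs}
We choose the unit of time so that $\rho=1$. Constants $c,C>0$ may change from line to line, and scales are tacitly large. Estimates that hold w.o.p.\ are uniform in their parameters, so polynomially many of them may be assumed at once.

\subsection{Proof of Theorems~\ref{t_shape} and~\ref{t_rate}}\label{p_shape}
Fix a small $\eps>0$ and put $\ell=\lceil n^\eps\rceil$, $M=\ell^{K+1}$ and $\mathcal W_n=B_{n^{20}}\times[-n^{20},n^{20}]$. A \emph{core state} is a state of a core device. W.o.p.\ the following hold for all $x\in B_{n^{21}}$ and all integers $|s|\le n^{21}$.
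\begin{itemize}
\item[(R1)] At time $s$, $Q_\ell(x)$ contains a core device and $Q_1(x)$ contains at most $\ell$ devices.
\item[(R2)] Any two core devices in $Q_{3\ell}(x)$ at time $s$ are joined in $g_{[s,s+M]}$ by core devices that are in $Q_M(x)$ at time $s$.
\item[(R3)] If $\g\in X$, $t,u\in[-n^{21},n^{21}]$ and $\g(u)\in B_{n^{21}}$, then $|\g(t)-\g(u)|\le\ell+|t-u|^{1-\eta}$.
\item[(R4)] If a journey is followed forwards or backwards from a state in $\mathcal W_n$, then a core state or an end of the journey is met within distance $2\ell$.
\end{itemize}
Indeed, by stationarity and union bounds, (R1) follows from (A3a), (A1) and the Poisson tail, and (R2) from (A3b). Property (R3) follows from (A2) at integer times and the Lipschitz bound. Property (R4) follows from (A3c), since a handover moves the position by at most $v_*$.

\begin{lemma}[Almost linear spread]\label{l_spread}
There is $K_1=K_1(d,K,\eta)$ such that (R1)--(R3) imply the following for large $n$.
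\begin{itemize}
\item[(R5)] If $(\g,s)$ and $(\g',t)$ are core states in $\mathcal W_n$ and $t-s\ge\ell^{K_1}(1+|\g(s)-\g'(t)|)$, then $(\g,s)\leadsto(\g',t)$.
\end{itemize}
\end{lemma}
\begin{proof}
The exponents $k,k_1,k_2,\dots$ below depend only on $d$ and $K$. Put $x=\g(s)$, $R=\ell\lfloor(t-s)\ell^{-k-1}\rfloor$ and $w=\ell+(t-s)^{1-\eta}$. Once $k$ is fixed, we take $K_1$ so large that
$$w\le R\ell^{-d-2},\qquad M\le R/\ell,\qquad|\g'(t)-x|\le R/8 .$$
By (R3), a device that visits $Q_{3R}(x)$ during $[s,t]$ stays within distance $w$ of the visited position throughout $[s,t]$.

Divide $\Lambda=Q_R(x)$ into cells of side $\ell$. At integer times each cell contains between $1$ and $\ell^{d+1}$ core devices. Release a message at $(\g,s)$ and let $s_j=\lceil s\rceil+jM$. Let $a_j$ and $b_j$ be the numbers of informed and uninformed core devices in $\Lambda$ at time $s_j$. We claim that at least
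\begin{equation}\label{growth}
\ell^{-k_1}\min(a_j,b_j)^{1-1/d}
\end{equation}
core devices, located in $Q_{2R}(x)$ at time $s_j$, become informed during $(s_j,s_{j+1}]$.

To see this, let $\mathcal A$ be the set of cells that contain an informed core device, and $\mathcal A'$ the set of those that contain an uninformed one. These sets cover the grid of cells, and $h=\min(|\mathcal A|,|\mathcal A'|)\ge\ell^{-d-1}\min(a_j,b_j)$. Either $|\mathcal A\cap\mathcal A'|\ge h/2$, or both $\mathcal A$ and its complement have at least $h/2$ elements. In the second case at least $ch^{1-1/d}$ grid edges leave $\mathcal A$, by the isoperimetric inequality in a box \cite{BL}. So in both cases at least $ch^{1-1/d}$ cells of $\mathcal A$ belong to $\mathcal A'$ or are adjacent to it. For each such cell, the path given by (R2) contains an edge from an informed to an uninformed core device, and the latter is informed at time $s_{j+1}$. A device arises in this way from at most $(2M)^d$ cells. This proves \eqref{growth}.

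As long as $s_{j+1}-s\le R/(8v_*)$, all informed devices lie in $B_{R/4}(x)$ by \eqref{limit}. Then $b_j\ge c(R/\ell)^d\ge\ell^{-d-2}a_j$, and \eqref{growth} gives $a_{j+1}^{1/d}\ge a_j^{1/d}+\ell^{-k_2}$. Since $a_0\ge1$ and this phase has at least $cR/M$ steps, it ends with at least $R^d\ell^{-k_3}$ informed core devices in $B_{R/4}(x)$. These stay in $\Lambda$ until time $t$.

Let $u=\lfloor(s+t)/2\rfloor$ and let $\mathcal N$ be the set of core devices in $\Lambda$ at time $u$, so that $|\mathcal N|\ge(R/\ell)^d$. After the first phase, every step with $b_j\ge|\mathcal N|/4$ informs at least $R^{d-1}\ell^{-k_4}$ new devices. All of them are among the at most $\ell(3R)^d$ devices in $Q_{3R}(x)$ at time $u$. Hence $b_j<|\mathcal N|/4$ for some $j$ with $s_j-s\le R\ell^{k_5}$. Taking $k=k_5+1$ ensures $s_j\le u$. A member of $\mathcal N$ that is outside $\Lambda$ at time $s_j$ is within distance $w$ of $\partial\Lambda$ at time $u$, and there are at most $C\ell wR^{d-1}<|\mathcal N|/4$ of these. Thus $(\g,s)\leadsto(\g'',u)$ for more than half of all $\g''\in\mathcal N$.

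The same count can be run backwards in time from $(\g',t)$, with positions read at the left end of each window. An edge of the static graph still adds a device to the set of those that can deliver a message to $(\g',t)$. So $(\g'',u)\leadsto(\g',t)$ for more than half of all $\g''\in\mathcal N$, and some $\g''$ has both properties.
\end{proof}

We call $X$ \emph{$n$-regular} if (R1)--(R5) hold. Put $\Delta=\ell^{K_2}$ with $K_2=\lceil(K_1+3)/\eta\rceil$. Given $\delta\in(0,1/10)$, we fix $\eps$ so small that $\Delta^3\le n^\delta$ for large $n$.

Let $x,y\in\Z^d$ with $|x-y|\le n$, and call $Q^*=Q_\ell(y)$ the target. For $U\subset\R^d$ and $s\in\Z$, let $\tau(U,s)$ be the smallest integer $t$ such that some journey starts in $U$ no earlier than $s$ and ends in $Q^*$ no later than $t$. Define
$$\tau_n=\tau(Q_\ell(x),0),\qquad m_n(x,y)=\E[\tau_n\wedge n^2\,|\,S].$$
Our next goal is to show that $\tau_n$ is concentrated, and for this we may take $x=0$. If $X$ is regular, then $\tau_n\le N:=n\Delta$ by (R1) and (R5). We first record that a message with a head start of order $\Delta$ catches up with any single device.

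\begin{lemma}\label{l_splice}
Let $X$ be regular. Let $(\g_0,u_0)$ be a core state and $(z,u)$ a space-time point, both in $B_{n^2}\times[-n^2,n^2]$, such that
$$u-u_0\ge\Delta/2,\qquad|z-\g_0(u_0)|\le\ell^2+(u-u_0)^{1-\eta}.$$
Suppose that a journey starts at $z$ at time $u$ and ends in $Q^*$ at time $t$, or that $z\in Q^*$ and $t=u$. Then some journey from $(\g_0,u_0)$ ends in $Q^*$ by time $\lceil t\rceil$.
\end{lemma}
\begin{proof}
By (R4), either the journey has a core state within distance $2\ell$ of $z$, or $z$ is within distance $2\ell$ of $Q^*$. In the second case take a core state in $Q^*$ at time $\lceil u\rceil$. Either way, it suffices to reach a core state that lies within distance $(d+2)\ell$ of $z$ at a time $u'\ge u$. If $u'>n^{20}$, then (R5) takes us directly to a core device in $Q^*$ before time $t$. Otherwise (R5) applies to this core state, because $\ell^{K_1}\big(2\ell^2+(u-u_0)^{1-\eta}\big)\le u-u_0$ by the choice of $\Delta$.
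\end{proof}

Until the end of the proof of Lemma~\ref{l_conc}, a state is called informed if it is reached by a journey that starts in $Q_\ell(x)$ at a non-negative time. For an integer $s\ge-1$ we define:
\begin{itemize}
\item $\xi_s$, the finite set of devices informed at time $s$, with their entire trajectories;
\item $A_s$, the union of $Q_\ell(x)$ and the positions of all informed states up to time $s$;
\item $\Hh_s$, the set of all trajectories that visit $Q_\ell(x)$ during $[0,s]$, or are linked during some $[u,u+1]\subset[0,s]$ to a device informed at time $u$.
\end{itemize}
The $\sigma$-fields $\F_s=\sigma(S,\xi_s)$ increase, $\F_{-1}=\sigma(S)$, the sets $A_s$ and $\Hh_s$ are $\F_s$-measurable, and $\tau_n$ is a stopping time.

A finite set $\xi\subset X$ equals $\xi_s(X)$ if and only if $\xi_s(\xi)=\xi$ and $X\setminus\xi$ avoids $\Hh_s(\xi)$. Summing over $\xi$ with the multivariate Mecke formula \cite{LP} shows that, given $\F_s$, the process $X\setminus\xi_s$ is Poisson with intensity $\la\nu_S$ restricted to $\Hh_s^{\rm c}$. Let $Y$ be a copy of $X$ that is independent of $X$ given $S$, and set
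$$X'=(X\setminus\xi_s)\cup(Y\cap\Hh_s).$$
Given $\F_s$, this is a Poisson process with the full intensity $\la\nu_S$, and $X'\setminus\Hh_s=X\setminus\xi_s$. We write $\tau'$ for passage times in $X'$.

\begin{lemma}[Resampling]\label{l_fresh}
Let $-1\le s\le N$ and $A_s+B_{d\ell}\subset U\subset A_s+B_{2d\ell}$. If $\tau_n>s$ and both $X$ and $X'$ are regular, then
$$\tau'(U,s-\Delta)\le\tau_n\le\tau'(U,s+\Delta).$$
\end{lemma}
\begin{proof}
By regularity, all times and distances below are $O(N)$.

For the upper bound, take a journey in $X'$ that realizes $\tau'(U,s+\Delta)$. Let $(\g,u)$ be its last state with $\g\in\Hh_s$, or its first state if there is none. There are a time $u_1\le s$ and a point $a$, which lies in $Q_\ell(x)$ or is the position of a state informed by time $u_1$, such that
$$|\g(u)-a|\le3d\ell+(u-u_1)^{1-\eta}.$$
If $\g\in\Hh_s$, this follows from the definition of $\Hh_s$ and (R3) for $X'$. Otherwise $\g(u)\in U$ and we take $u_1=s$.

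Apply (R4) backwards from $a$ in $X$. We meet either an informed core state or the cube $Q_\ell(x)$, and the latter contains a core device at time $0$. Hence $X$ has an informed core state $(\g_0,u_0)$ within distance $3d\ell$ of $a$, with $u_0\le u_1+1$. Note that $u-u_0\ge\Delta-1$.

If $\g\notin\Hh_s$, the whole journey lies in $X$. If $\g\in\Hh_s$, then either $\g(u)\in Q^*$, or the rest of the journey starts at time $u+1$ within distance $v_*$ of $\g(u)$ and uses only devices of $X'\setminus\Hh_s\subset X$. In each case Lemma~\ref{l_splice}, applied in $X$, gives the upper bound.

For the lower bound, take a journey in $X$ that realizes $\tau_n$. It ends after time $s$. Let $(\g,u)$ be its last state with $\g\in\xi_s$. Then $u>s-1$, since otherwise the next device would also belong to $\xi_s$. With $a=\g(s)\in A_s$, (R3) gives
$$|\g(u)-a|\le\ell+|u-s|^{1-\eta}.$$
If the journey has no device in $\xi_s$, let $(\g,u)$ be its first state. Then $u>s$, and the same bound holds with $a=\g(u)\in A_s$. The cube $Q_\ell(a)\subset U$ contains a core device of $X'$ at time $s-\Delta$, and the rest of the journey uses only devices of $X\setminus\xi_s\subset X'$. Lemma~\ref{l_splice}, applied in $X'$, gives the lower bound.
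\end{proof}

\begin{lemma}\label{l_conc}
W.o.p., $|\tau_n-m_n(x,y)|\le n^{1/2}\Delta^2$.
\end{lemma}
\begin{proof}
Let $\mathcal M_s=\E[\tau_n\wedge n^2|\F_s]$, and let $f(U)=\E[\tau(U,0)\wedge n^2|S]$ for deterministic $U$. If $U$ is $\F_s$-measurable, then by time stationarity the conditional law of $\tau'(U,s\pm\Delta)-(s\pm\Delta)$ given $\F_s$ is the law used to define $f(U)$. So, for $U$ as in Lemma~\ref{l_fresh}, on $\{\tau_n>s\}$,
\begin{equation}\label{mart}
|\mathcal M_s-s-f(U)|\le\Delta+3n^2\,\P(X\text{ or }X'\text{ is not regular}\,|\,\F_s).
\end{equation}
By Markov's inequality the last term is at most $1$ w.o.p.

Since $A_s\subset A_{s+1}\subset A_s+B_{2v_*}$, the set $U=A_s+B_{2d\ell}$ is admissible at both times $s$ and $s+1$. Hence $D_s=\mathcal M_{s+1}-\mathcal M_s$ satisfies $|D_s|\le3\Delta$ w.o.p.\ on $\{\tau_n>s+1\}$. On $\{\tau_n=s+1\}$ we have $\mathcal M_{s+1}=s+1$ and $Q^*\subset U$. Then $f(U)\le1$ w.o.p.\ by (R1), and \eqref{mart} gives the same bound. On $\{\tau_n\le s\}$ we have $D_s=0$.

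Replace $D_s$ by $D_s\one\{|D_s|\le3\Delta\}$ minus its conditional mean. This changes $D_s$ by at most $2n^2\P(|D_s|>3\Delta)$ in $L^1$. Azuma's inequality for the modified increments gives, for every $p$,
$$\P\big(|\mathcal M_N-\mathcal M_{-1}|>n^{1/2}\Delta^2\big)\le2e^{-c\Delta}+O(n^{-p}).$$
Finally, $\mathcal M_{-1}=m_n(x,y)$, and $\mathcal M_N=\tau_n$ on $\{\tau_n\le N\}$.
\end{proof}

For $x,y\in\Z^d$ put $n(x,y)=2+\lceil|x-y|\rceil$ and $m(x,y)=m_{n(x,y)}(x,y)$. This is a stationary family of functions of $S$ with $0\le m(x,y)\le(3+|x-y|)^2$. At scale $n$, we call a state \emph{near} $x$ if its position lies in $B_{n^{1/10}}(x)$.

\begin{lemma}\label{l_pass}
W.o.p.\ the following hold for all $x,y\in\Z^d\cap B_n$, all $s,t\in[-n^3,n^3]$, all states $(\g,s)$ near $x$ and all states $(\g',t)$ near $y$.
\begin{enumerate}
\item[(1)] If $(\g,s)\leadsto(\g',t)$, then $t-s\ge m(x,y)-n^{1/2+\delta}$.
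\item[(2)] If $\g,\g'\in\C$ and $t-s\ge m(x,y)+n^{1/2+\delta}$, then $(\g,s)\leadsto(\g',t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $X$ is $n'$-regular for all $n^{1/5}\le n'\le3n$. All states below lie in $\mathcal W_{n'}$. If $|x-y|\le n^{1/5}$, then (1) is trivial and (2) follows from (R5).

Otherwise let $n'=n(x,y)$ and $\ell'=\lceil n'^{\,\eps}\rceil$. By Lemma~\ref{l_conc} and stationarity, we may assume that for every integer starting time in $[-2n^3,2n^3]$ the passage from $Q_{\ell'}(x)$ to $Q_{\ell'}(y)$ takes time $m(x,y)$, up to an error $n^{1/2+\delta}/2$.

Consider any journey from near $x$ at time $u$ to near $y$ at time $u'$. By (R4), its first and last core states are within distance $2\ell'$ of its two ends. By (R5), every core state near $x$ at a time up to $u-\sqrt n$ is therefore connected to every core state near $y$ at a time from $u'+\sqrt n$ on. Applying this to the given journey, and to core devices in the two cubes, yields (1). Applying it to a fastest journey between the cubes from time $\lceil s+\sqrt n\rceil$ on yields (2).
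\end{proof}

Choose core states near $x$, $y$ and $z$ at suitable integer times, use (2) twice and then use (1). Together with \eqref{limit}, this shows that w.o.p., for all $x,y,z\in\Z^d\cap B_n$,
\begin{equation}\label{tri}
m(x,z)\le m(x,y)+m(y,z)+4n^{1/2+\delta},\qquad m(x,y)\ge|x-y|/v_*-2n^{1/2+\delta}.
\end{equation}
By the Borel--Cantelli lemma, regularity, Lemma~\ref{l_pass} and \eqref{tri} hold almost surely for all large $n$.

\begin{lemma}\label{l_mu}
There is a deterministic, convex and positively homogeneous $\mu\colon\R^d\to[0,\infty)$ with $\mu(y)\ge|y|/v_*$ such that, almost surely, $m(0,y)=\mu(y)+o(|y|)$ as $|y|\to\infty$.
\end{lemma}
\begin{proof}
By \eqref{tri} and the deterministic bound on $m$, the stationary field
$$\zeta(y)=\sup_{x,z\in\Z^d}\big(m(x,z)-m(x,y)-m(y,z)-(|x-y|+|y-z|)^{3/4}\big)^+$$
has all moments. Consider a chain $x_0,\dots,x_j$ whose steps have lengths at least $h\ge1$ and total length $l$. We claim that
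\begin{equation}\label{chain}
m(x_0,x_j)\le\sum_{i=1}^jm(x_{i-1},x_i)+\sum_{i=1}^{j-1}\zeta(x_i)+Ch^{-1/4}l .
\end{equation}
Indeed, pick a step such that the parts before and after it have length at most $l/2$, and cut at both of its ends. This costs at most $2l^{3/4}$ plus the values of $\zeta$ at the cuts. Repeat the operation on the two parts. Each interior point is cut once. For each $i\ge0$, the parts with length in $[2^ih,2^{i+1}h)$ are disjoint, so they contribute at most $2l(2^ih)^{-1/4}$. Summing over $i$ gives \eqref{chain}.

Fix $e\in\Z^d\setminus\{0\}$ and $k\in\mathbb N$. Let $\bar m_k(i,j)$ be the minimum of $\sum_qm(i_{q-1}ke,i_qke)$ over all increasing integer sequences $(i_q)$ from $i$ to $j$. This process is stationary, subadditive and integrable, so $\bar m_k(0,j)/j$ converges almost surely to a finite limit by Kingman's theorem \cite{Ki}. By \eqref{chain},
$$0\le m(0,jke)-\bar m_k(0,j)\le\sum_{i\le j}\zeta(ike)+C|e|\,jk^{3/4}.$$
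By \eqref{tri}, bounded changes of the endpoints alter $m(0,ne)$ by $o(n)$. So the gap between the upper and lower limits of $m(0,ne)/n$ has expectation at most $\E[\zeta(0)]/k+C|e|k^{-1/4}$. Letting $k\to\infty$ shows that the limit $\mu(e)$ exists. It is shift invariant and hence deterministic. By \eqref{tri} and stationarity, $\mu$ is subadditive and $\mu(e)\ge|e|/v_*$. Being also homogeneous, it extends to a convex function on $\R^d$.

It remains to prove uniformity in the direction. Let $x\ne y$ lie in $\Z^d\cap B_n$. By \eqref{chain}, $m(x,y)\le\sum_z(C+\zeta(z))$, with the sum taken along any lattice path from $x$ to $y$. Let a self-avoiding path follow the broken line from $x$ to a uniform point of $B_{|x-y|}(x)$ and on to $y$, with loops erased. It stays in $B_{C|x-y|}(x)$ and visits $z$ with probability at most $C(1+|z-x|)^{1-d}+C(1+|z-y|)^{1-d}$. Averaging over the path and using H\"older's inequality, we obtain
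$$m(x,y)\le C|x-y|^{1/2}\Big(\sum_{z\in\Z^d\cap B_{Cn}}(1+\zeta(z))^{2d}\Big)^{1/(2d)}\le C_S\,(n|x-y|)^{1/2},$$
where $C_S<\infty$ almost surely by the ergodic theorem. Every large $y$ is within distance $C|y|/k$ of a multiple of one of the finitely many $e\in\Z^d\cap B_{2k}$. With \eqref{tri} this gives $\limsup|m(0,y)-\mu(y)|/|y|\le C(1+C_S)k^{-1/2}$. Let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_shape}]
Let $\B=\{\mu\le1\}$ and $m_S(y)=m(0,[y])$, where $[y]$ is a nearest lattice point. Apply Lemma~\ref{l_pass} with $n=\lceil Ct\rceil$. For large $t$, the state $(\g,0)$ is near the origin, and so is any fixed core state that its message reaches. By part (1), every $\g'\in I_t(\g)$ satisfies $m_S(\g'(t))\le t+Ct^{1/2+\delta}$. By part (2), every $\g'\in\C$ with $m_S(\g'(t))\le t-Ct^{1/2+\delta}$ belongs to $I_t(\g)$. Lemma~\ref{l_mu} now gives \eqref{shape}, and (R1) gives the Hausdorff convergence. This convergence characterizes $\B$, which therefore inherits rotation invariance from the model.

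If the message never reaches the core, it stays in one component of $g_\R\setminus\C$. By (A3c), almost surely all such components have bounded range.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_rate}]
Since $\delta$ is arbitrary, the first claim is contained in the preceding proof. If $S$ is deterministic, we can write $m(x,y)=m(y-x)$, and \eqref{tri} gives $m(2x)\le2m(x)+C|x|^{1/2+\delta}$.

For the converse we cut a journey into two halves, as is done for periodic metrics in \cite{Bu}. Take $n=\lceil C|x|\rceil$ and a regular configuration that satisfies Lemma~\ref{l_pass}. It contains a journey from $Q_\ell$ to $Q_\ell(2x)$ of duration at most $m(2x)+2n^{1/2+\delta}$, which stays in $B_{n/2}$ if $C$ is large. Interpolate its position linearly during handovers. The Hobby--Rice theorem \cite{HR} states that a Lipschitz curve in $\R^d$ can be cut into at most $d+1$ pieces that form two groups of equal total displacement. Move the cuts to nearby states of the journey. Each group then has displacement $x+O(\ell)$. By Lemma~\ref{l_pass}(1) and \eqref{tri}, each group takes time at least $m(x)-Cn^{1/2+\delta}$.

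Thus $|m(2x)-2m(x)|\le C|x|^{1/2+\delta}$. Summing along the points $2^kx$ gives $|m(x)-\mu(x)|\le C|x|^{1/2+\delta}$, and the second claim follows from the first.
\end{proof}

\subsection{Proof of Theorem~\ref{t_free}}\label{p_free}
We start with a criterion for (A3b) that is valid in any environment. Let $\nu^\circ_S\le\nu_S$ be invariant under time shifts, let $\alpha\in(0,1/10]$ and let $T$ be large. Given $S$, let $X_0$ and $Y$ be independent Poisson processes with intensities $\la\nu_S/2$ and $\la(\log T)^{-2}\nu_S^\circ$.

Call two trajectories $\g,\g'$ \emph{bridgeable at time $s$} if, with probability at least $T^{-\alpha}$ given $S$, they are joined in $g_{[0,T]}$ through devices of $Y$ that at time $s$ are within distance $\log T$ of both $\g(s)$ and $\g'(s)$.

\begin{proposition}\label{p_sprinkle}
Assume (A1), and that for some $C$ the following hold w.o.p.\ as $T\to\infty$.
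\begin{itemize}
\item[(D1)] $\nu_S^\circ\big(\g(0)\in B_{\log T}(x),\,\g(t)\in B_{\log T}(y)\big)\le T^{-5\alpha}$ for all $x,y\in Q_{2T^2}$ and $\sqrt T\le t\le T$.
\item[(D2)] Let $T\le R\le T^2$ and let $I\subset[0,T/2]$ be any interval of length $\sqrt T$. Any two devices of $X_0$ located in $Q_R$ at time $0$ are joined by a chain of devices of $X_0$, located in $Q_{R+CT}$ at time $0$, in which each consecutive pair is bridgeable at some time in $I$.
\end{itemize}
Then (A3b) holds with $\C=X$ and $K=2$.
\end{proposition}
\begin{proof}
Let $k_0=\lfloor(\log T)^2/2\rfloor$. We realize $X_0$ as an independent $1/2$-thinning of $X$, and conditionally independent copies $Y_1,\dots,Y_{k_0}$ of $Y$ inside $X\setminus X_0$. Locations refer to time $0$ unless stated otherwise. Two devices of $X_0$ are in the same \emph{$k$-class} if they are joined in $g_{[0,T]}$ through devices of $X_0\cup Y_1\cup\dots\cup Y_k$ located in $Q_{T^2}$. Let $R_k=T^2/2-kCT$, and let $N_k$ be the number of $k$-classes that meet $Q_{R_k}$. By (A1), $N_0\le T^{2d+1}$ w.o.p. We show that $N_{k+1}\le\max(1,N_k/2)$ w.o.p.

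Condition on $S,X_0,Y_1,\dots,Y_k$. Suppose that at least two $k$-classes meet $Q_{R_{k+1}}$, and fix one of them. Choose $J=\lceil T^{2\alpha}\rceil$ intervals as in (D2), at mutual distance at least $\sqrt T$. The $i$-th interval contains a time $s_i$ at which a member $\g_i$ of our class is bridgeable to a device in $Q_{R_k}$ from another class.

Let $V_i$ be the set of trajectories that are in $B_{\log T}(\g_i(s_i))$ at time $s_i$, and let $V_i'=V_i\setminus\bigcup_{j\ne i}V_j$. By (D1), $Y_{k+1}$ meets $V_i\setminus V_i'$ with probability at most $\la JT^{-5\alpha}\le T^{-\alpha}/2$. So $Y_{k+1}\cap V_i'$ joins the $i$-th pair with probability at least $T^{-\alpha}/2$. These $J$ events are independent, and they all fail with probability at most $\exp(-T^\alpha/2)$. Thus w.o.p.\ every $(k+1)$-class that meets $Q_{R_{k+1}}$ contains two $k$-classes that meet $Q_{R_k}$, as claimed.

It follows that w.o.p.\ $N_{k_0}\le1$, so all devices of $X_0$ in $Q_{3T}$ are joined in $g_{[0,T]}$ within $Q_{T^2}$. If two devices of $X$ in $Q_{3T}$ are not joined in this way, then with conditional probability $1/4$ both belong to $X_0$. This proves (A3b) with $\ell=T$.
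\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_free}]
Conditions (A1), (A2), (A3a) and (A3c) are immediate. Let $\nu^\circ$ be $q$ times the law of $x+Z^\circ$, integrated over $x\in\R^d$. Then (D1) holds for any $\alpha<a/10$.

For (D2), divide space into cells of side $b=(\log T)^{3/4}$. Since $b^d\ge(\log T)^{3/2}$, w.o.p.\ every cell in $Q_{2T^2}$ contains a device of $X_0$ at every integer time in $[0,T]$. It suffices to show that two devices in the same or in adjacent cells at time $s$ are bridgeable. Two devices at distance less than $r'=r-2v\rho$ at time $s$ are linked during $[s,s+\rho]$. Place $O(b)$ balls of radius $r'/4$ along the segment between our two devices, with consecutive centers at most $r'/4$ apart. If every ball contains a device of $Y$ at time $s$, the two devices are joined. By the Harris inequality this has probability at least $(c/\log^2T)^{Cb}=T^{-o(1)}$.
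\end{proof}

\subsection{Proof of Theorem~\ref{t_way}}\label{p_way}
We first collect two geometric facts, which are also used in Section~\ref{p_com}.

Call $z\in\Z^2$ \emph{$h$-tame} if $B_{10h}(z)$ contains at most $h^3$ nuclei and every disc of radius $h$ inside it contains a nucleus. This fails with probability at most $Ce^{-ch^2}$. If $z$ is $h$-tame, then by convexity every Voronoi cell that meets $B_{2h}(z)$ lies within distance $h$ of its nucleus. There are at most $h^3$ such cells, each of perimeter at most $7h$, and their boundaries form a connected set. So, for $h\ge3$:
\begin{itemize}
\item[(G)] $S$ meets $B_h(z)$. The length of $S\cap B_{2h}(z)$, the number of streets that meet it, and the street distance between any two of its points are all at most $h^6$.
\end{itemize}
Let $\G_T$ be the event that every $z\in\Z^2$ is $\log(T+|z|)$-tame. It holds w.o.p. We write $H$ for a power of $\log T$ that may increase from line to line. On $\G_T$, a shortest path that meets $Q_{T^3}$ and whose ends are at most $L$ apart has length at most $H$. Moreover, $L\le|S\cap B_L(x)|\le H$ for $x\in S\cap Q_{T^3}$, and the lower bound holds on all of $S$.

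For the second fact, declare each box $Q_b(bz)$, $z\in\Z^2$, good or bad, and measure distances in boxes. Two boxes are $*$-adjacent if they share a side or a corner. Suppose that all $*$-connected bad sets that meet some large square have diameter less than $D/2$. By planar duality, every $3D\times D$ or $D\times3D$ rectangle in the square is crossed the long way by a path of good boxes. Call the union of all these crossings the \emph{backbone}. At distance more than $20D$ from the boundary of the square, it has two properties.
\begin{itemize}
\item[(B1)] Every $*$-connected set of diameter at least $10D$ meets the backbone.
\item[(B2)] Any two backbone boxes in a subsquare are joined by good boxes within distance $10D$ of that subsquare.
\end{itemize}

We now turn to the waypoint model. By \eqref{palm}, trajectories that pause at time $0$ have positions with intensity $\theta\pi(\dd x)$ and continue with law $P_x$. A trajectory that is traveling continues with law $P_x$ once it arrives at its next waypoint $x$. A \emph{cycle} consists of a pause and the following trip. By the tails of the pauses, on $\G_T$ and for $x\in Q_{3T^2}$, the following holds w.o.p.\ under $P_x$:
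\begin{equation}\label{cycles}
\text{up to time $2T$, each cycle lasts at most $H$, and at most $H$ cycles begin in any unit of time.}
\end{equation}

\begin{lemma}
Conditions (A1), (A2) and (A3a) hold.
\end{lemma}
\begin{proof}
On $\G_T$, \eqref{palm} gives $\nu_S(\g(0)\in Q_1(z))\le H$ for $z\in Q_{3T^2}$. Since $\G_T$ holds w.o.p., this implies (A1). On $\G_\ell$ the square $Q_\ell$ contains street length at least $\ell/4$, which implies (A3a).

Let $P$ be the transition operator of $(W_k)$, which is self-adjoint on $L^2(\pi)$. The Carne--Varopoulos bound \cite{Ca} states that
$$\langle\one_A,P^k\one_{A'}\rangle\le2\sqrt{\pi(A)\pi(A')}\,\exp\big(-\mathrm{dist}(A,A')^2/(2L^2k)\big).$$
Its proof by Chebyshev polynomials uses only that $P$ is a self-adjoint contraction with steps of length at most $L$. On $\G_t$, apply it with $A=S\cap B_H$, $A'=S\cap B_{t^2}\setminus B_{t^{2/3}/2}$ and $k\le Ht$. Together with \eqref{palm} and \eqref{cycles}, this shows that $\G_t$ contributes $O(t^{-p})$ to the expectation in (A2) with $\eta=1/3$. The complement of $\G_t$ is handled by (A1) and the Cauchy--Schwarz inequality.
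\end{proof}

\begin{lemma}\label{l_green}
For every power $H$ of $\log T$ there is another power $H'$ such that, on $\G_T$, for all $x\in S\cap Q_{4T^2}$, $y\in Q_{4T^2}$ and $j\ge1$,
$$E_x\big[\#\{k\le j\colon W_k\in B_H(y)\}\big]\le H'\sqrt j .$$
\end{lemma}
\begin{proof}
Let $q=1/(j+1)$ and $G=\sum_k(1-q)^kP^k$, a positive definite operator. Let $A\subset S\cap Q_{T^3}$ have diameter at most $L/2$, and let $f=G\one_A$. Then
$$\langle f,\one_A\rangle=q\|f\|^2+(1-q)\mathcal E,\qquad\mathcal E=\frac12\iint_{|z-z'|\le L}(f(z)-f(z'))^2\,\dd z\,\dd z'\le2\|f\|^2 .$$
Take an infinite self-avoiding street path from a point of $A$. Cut it into arcs of length $L/2$, and let $f_0,f_1,\dots$ be the averages of $f$ over these arcs. We have $\sum_if_i^2\le C\|f\|^2$ and $\sum_i(f_i-f_{i+1})^2\le C\mathcal E$. Hence
$$f_0^2=\sum_i(f_i^2-f_{i+1}^2)\le C\|f\|\,\mathcal E^{1/2}.$$
All points of $A$ are within distance $L$ of all points of the first arc, so $\int_Af\,\dd z\le|A|f_0+C(|A|\mathcal E)^{1/2}$. Therefore
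$$\langle f,\one_A\rangle^2\le H\|f\|\,\mathcal E^{1/2}\le H\sqrt j\,\langle f,\one_A\rangle .$$
By Cauchy--Schwarz, $\langle\one_A,G\one_{A'}\rangle\le H\sqrt j$ for any two such sets $A,A'$. Under $P_x$, the waypoint $W_1$ has $\pi$-density at most $L^{-2}\one_{B_L(x)}$. Covering $B_L(x)$ and $B_H(y)$ by small sets finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_way}]
We verify (D1) and (D2) with $\nu^\circ_S=\nu_S$ and $\alpha=1/50$, working on $\G_T$.

For (D1) it suffices to prove that $P_x(\g(t)\in B_{\log T}(y))\le Ht^{-1/4}$ for $\sqrt T/2\le t\le T$ and $x,y\in Q_{3T^2}$. Let $k=\lfloor t/H\rfloor$, with $H$ so large that the first $k$ cycles take time at most $t/4$ w.o.p. Let $\Gamma$ be the sum of the first $k$ pauses, and let $\tilde\g$ be the trajectory with these pauses removed. Then $\Gamma$ is independent of $\tilde\g$, and $\g(t)=\tilde\g(t-\Gamma)$ w.o.p. Moreover, $\Gamma$ has density at most $C/\sqrt k$, and w.o.p.\ it lies in the interval $J$ of length $\sqrt k\log T$ centered at its mean. Thus
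$$P_x(\g(t)\in B_{\log T}(y))\le\frac C{\sqrt k}\,E_x\int_{t-J}\one\{\tilde\g(u)\in B_{\log T}(y)\}\,\dd u+O(T^{-p}).$$
Apply Lemma~\ref{l_green} and \eqref{cycles} from the first waypoint that $\tilde\g$ reaches in $t-J$. They bound the expected integral by $H|J|^{1/2}$, which gives the claim.

For (D2), let $b=(\log T)^{3/5}$, and call $Q_b(bz)$ good if all lattice points of $Q_{5b}(bz)$ are $(\log b)$-tame. Goodness has a bounded range of dependence, and its probability tends to one. By a Peierls bound, w.o.p.\ no $*$-connected bad set that meets $Q_{T^3}$ has more than $\log^2T$ boxes. So there is a backbone with $D=\lceil\log^3T\rceil$.

Call a street \emph{proper} if its length is at least $1/b$. By (G), a good box $Q_b(bz)$ has the following properties.
\begin{itemize}
\item For each of its street points $x$, the proper streets have total length at least $L/2$ in $B_L(x)$. Hence they have total length at least $b^{1.9}$ in $Q_{2b}(bz)$.
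\item Any two points of $S\cap Q_{4b}(bz)$ are at street distance at most $b^{3/2}$.
\end{itemize}
We say that a device is \emph{docked} at this box at the integer time $s$ if it pauses throughout $[s,s+2]$ on a proper street in $Q_{2b}(bz)$. We establish three facts.

First, w.o.p.\ every good box in $Q_{2T^2}$ has a docked device of $X_0$ at every integer time in $[0,T]$. Indeed, the number of such devices is Poisson with mean at least $cb^{1.9}=c(\log T)^{1.14}$.

Second, w.o.p.\ every device of $X_0$ located in $Q_{T^2}$ at time $0$ docks at a backbone box during every interval $I$ as in (D2). By Lemma~\ref{l_green}, from any waypoint, one of the next $H$ waypoints is at distance more than $20Db$ with probability at least $1/2$. In that case one of them lies in a backbone box, by (B1). From such a waypoint, with probability at least $1/H$, the next one is on a proper street and the pause there exceeds $3$. By the Markov property and \eqref{cycles}, a device fails to dock during $I$ with probability at most $\exp(-\sqrt T/H)+O(T^{-p})$. A first-moment bound over devices and intervals proves the fact.

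Third, let $s\le T/2+1$, and suppose that two devices pause during $[s,s+1]$ at points $x,x'\in Q_{2T^2}$ on proper streets, at street distance at most $b^{3/2}=(\log T)^{0.9}$. Then they are bridgeable at time $s$. To see this, let $A\ni x$ and $A'\ni x'$ be arcs of length $1/b$ of the two streets, and let $u=(\log T)^{0.95}$. Cut the shortest path from $x$ to $x'$ into arcs of length $L/4$, discarding the remainder. Consider two disjoint sets of trajectories.
\begin{itemize}
\item Those of the first kind pause in $A'$ throughout $[s,s+u]$.
\item Those of the second kind pause in $A$ during $[s,s+1]$ and leave before $s+2$. They then take one waypoint in each consecutive arc, with pauses shorter than $1$. Finally they take a waypoint in $A'$ and pause there for at least $1$.
\end{itemize}
A trajectory of the second kind completes this program by time $s+Cb^{3/2}<s+u$. So one device of each kind suffices to join our two devices. The two sets have $\nu_S$-mass at least $cb^{-1}e^{-u/\theta}$ and $H^{-Cb^{3/2}}$. Both bounds are $T^{-o(1)}$, which proves the third fact.

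By the third fact, devices docked at equal or adjacent good boxes, at equal or consecutive times, are bridgeable. Together with the first two facts and (B2), this gives (D2). Proposition~\ref{p_sprinkle} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{t_com}}\label{p_com}
On $\G_T$, all possible routes that meet $Q_{T^3}$ have length at most $H$. This gives (A1) and (A2) as before. Call an edge of $g_\R$ \emph{$T_0$-frequent} if it belongs to $g_I$ for every interval $I$ of length $T_0$.

\begin{lemma}\label{l_freq}
Almost surely, every edge of $g_\R$ is $T_0$-frequent for some finite $T_0$.
\end{lemma}
\begin{proof}
Fix $S$, two routes and two velocities. If the two periods are commensurable, the joint motion is periodic. Otherwise the pair of phases follows a minimal linear flow on a torus. The motion is piecewise linear, so the set of phases that produce a link inside $[0,2]$ is semi-algebraic. It is therefore a null set or has non-empty interior. In the first case there is almost surely no link at any time. In the second case every orbit visits the set with bounded gaps.
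\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_com}]
For (1), let $b_0\ge100r$. Call $Q_b(bz)$ good if
\begin{itemize}
\item[(a)] the translate of $\mathcal U_b$ by $bz$ occurs,
\item[(b)] no possible route of length more than $b/100$ meets $Q_{5b}(bz)$, and
\item[(c)] all edges of $g(Q_{5b}(bz))$ are $T_0$-frequent.
\end{itemize}
If $b_0$ is large and $T_0$ is then chosen by Lemma~\ref{l_freq}, a box is bad with probability at most $3\delta_0$.

For $k\ge1$, let $p_k$ be the probability that a $*$-path of bad boxes leads from an index in $Q_{10^k}$ to an index outside $Q_{3\cdot10^k}$. Put $n=10^kb$. On $\G_n$, this event involves only devices with homes in $Q_{5n}$, and its conditional probability given $S$ depends only on the nuclei in $Q_{6n}$. A crossing at level $k+1$ contains two translated crossings at level $k$. Their centers can be taken from a set of bounded size and are at least $9n$ apart in the maximum norm. Hence
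$$p_{k+1}\le C_0p_k^2+C_0\P(\G_{10^kb}^{\rm c}),\qquad p_1\le300\,\delta_0,$$
with an absolute constant $C_0$. For small $\delta_0$ and large $b_0$, induction gives $C_0p_k\le1/4$ for all $k$. Then $p_k\to0$, and the same recursion shows that $p_k=O(10^{-kp})$ for every $p$.

Let $\C$ be the union of the infinite components of the graph of $T_0$-frequent edges. Put $D_j=2^j\lceil\sqrt\ell\rceil$. W.o.p., for every $j\ge0$, there is a backbone with parameter $D_j$ in the square of $D_j^3\times D_j^3$ boxes centered at the origin. Consecutive backbones meet by (B1), so they lie in one infinite cluster of good boxes.

By (a) and (c), the large components of $g(Q_{3b}(bz))$ for adjacent good boxes are joined by frequent edges. For backbone boxes they therefore belong to $\C$. This gives (A3a). Moreover, by (b), any path of devices whose range meets a good box $Q_b(bz)$ and leaves $Q_{3b}(bz)$ contains a large connected subset of $g(Q_{3b}(bz))$.

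The boxes met by the range of a connected set of devices are $*$-connected. By (B1), a connected set whose range meets $Q_1$ and has diameter more than $\ell$ therefore contains a core device. This is (A3c). Next, a core device in $Q_{3\ell}$ starts an infinite path of frequent edges. By (B1), on $\G_\ell$ this path joins a large component of a backbone box before it leaves $Q_{4\ell}$. With (B2), this gives (A3b) with $K=2$.

By (A3c), every infinite component of $g_\R$ meets $\C$, and by (A3b), $\C$ is connected. So the infinite component is unique. By Lemma~\ref{l_freq}, a message eventually reaches every device in the component of its source. Theorem~\ref{t_shape} now proves (1).

For (2) we let $\rho$ vary again. Fix a large $b\ge b_0$ with $\P(\G_b)>1-\delta_0/2$, and assume $\G_b$. The streets that bound the Voronoi cells meeting $Q_{3b}$ form a connected subset of $Q_{4b}$. Cut them into arcs of length at most $\min(r,L')/4$. A \emph{guard} of an arc is a device with home and target in that arc. A \emph{ferry} between two adjacent streets has its home on one and its target on the other, both at street distance at least $a$ from all crossings. For sufficiently small $a=a(S)>0$, each of these finitely many types has positive intensity. So all types are present with probability tending to one as $\la\to\infty$, and this event does not involve $\rho$.

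Suppose that $\rho v<\min(a,r/2)$, which has probability tending to one as $\rho\to0$. A device that spends $[t,t+\rho]$ on one of our streets is then linked to the guards of the arc in which it is located at time $t$. In particular, each ferry is linked to guards on both of its streets. Guards of consecutive arcs of a street are linked as well. Hence all guards and ferries lie in one component of $g(Q_{5b})$.

This component contains every non-isolated vertex of $g(Q_{3b})$, because almost surely every link takes place on a single street. Since routes are short, it contains every large component of $g(Q_{3b})$. Finally, the guards and ferries around the cells that meet $Q_{b/2}$ form a large connected subset of $g(Q_b)$. Thus $\mathcal U_b$ occurs, and $\P(\mathcal U_b)>1-\delta_0$ for all $\rho\le\rho_0$ and $\la\ge\la_0$.
\end{proof}

\end{document}
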